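\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=14.5cm,hcentering]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{example}[theo]{Example}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathbf}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sp}{\cat{S}}
\newcommand{\X}{\cat{X}}
\newcommand{\M}{\cat{M}}
\newcommand{\A}{\cat{A}}
\newcommand{\Pre}{\cat{P}}
\DeclareMathOperator*{\colim}{colim}

\title[Rigidification by restriction]{Rigidification of higher categorical structures by restriction}
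\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Internal $n$-categories, internal operads, nerve functors, model categories}

\begin{document}

\begin{abstract}
We give a short proof of the rigidification theorem of Caviglia and Horel, which compares strict and ``up to homotopy'' categorical structures internal to a Grothendieck topos. The target of a projective cofibration is strict whenever its source is, because a cell attachment is sectionwise a coproduct and sheafification is built from limits and filtered colimits. The model structure on strict objects is then obtained by restriction. The argument treats the projective model structure and all its localizations at once, and needs no properness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A higher categorical structure is often encoded by a diagram of spaces in which certain comparison maps, the Segal maps, are weak equivalences. To rigidify it is to find an equivalent diagram whose Segal maps are isomorphisms. For a simplicial space, the outcome is a category internal to simplicial sets, and Horel showed in \cite{horel} that these internal categories form a model category Quillen equivalent to that of complete Segal spaces. Caviglia and Horel \cite{CH} extended this result to $n$-categories, operads and $n$-fold categories, and replaced simplicial sets by a topos. The purpose of this paper is to give a short proof of their theorem.

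The structures in question are the objects of a locally presentable category $\X$ with a small full subcategory $\Xi$ of shapes, subject to the following conditions.

\begin{assu}\label{assu: X}
The nerve functor $N\colon\X\to\Set^{\Xi\op}$, defined by $NA(\xi)=\X(\xi,A)$, is fully faithful and preserves filtered colimits and finite coproducts.
\end{assu}

The spaces are the objects of a category $\Sp$ of the following kind.

\begin{assu}\label{assu: S}
The category $\Sp$ is a Grothendieck topos with a combinatorial model structure, all of whose cofibrations are monomorphisms.
\end{assu}

The objects of $\X$ internal to $\Sp$ form the tensor product $\Sp\otimes\X$, which has a nerve functor $\id\otimes N\colon\Sp\otimes\X\to\Sp^{\Xi\op}$. We prove the following.

\begin{theo*}[\ref{theo: main}]
Under Assumptions \ref{assu: X} and \ref{assu: S}, give $\Sp^{\Xi\op}$ the projective model structure or any left Bousfield localization of it. Then $\Sp\otimes\X$ has a model structure whose cofibrations, fibrations and weak equivalences are the maps sent to such by $\id\otimes N$, and $\id\otimes N$ is a right Quillen equivalence. This model structure is left proper if $\Sp$ is, and right proper if $\Sp^{\Xi\op}$ is.
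\end{theo*}

This contains the main theorem of Caviglia and Horel \cite[Theorem 5.9]{CH}, in which $\Sp$ is left proper and one localizes at a set of maps. Their proof presents $\X$ by a finite connected limit sketch, and compares pushouts in $\Sp\otimes\X$ and $\Sp^{\Xi\op}$ by passing to a Boolean cover of $\Sp$, provided by Barr's theorem. It then transfers the projective model structure, shows that the result is left proper, localizes it, and identifies the three classes of maps in the localization.

We use none of these steps. Call a diagram \emph{strict} if it is in the essential image of $\id\otimes N$. Everything follows from one statement:
\begin{quote}
\emph{if $X\to Y$ is a projective cofibration and $X$ is strict, then $Y$ is strict.}
\end{quote}
Indeed, both factorizations in a model category begin with a cofibration, so they never leave the strict diagrams. The other axioms pass to a full reflective subcategory for free, and the inclusion is a Quillen equivalence because cofibrant diagrams are strict. To prove the statement, we attach cells in presheaves, where the computation is one about sets, and observe that sheafification preserves strictness.

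The displayed statement is itself due to Caviglia and Horel. It is equivalent to \cite[Proposition 5.5]{CH}, which is derived there from the Boolean cover argument and serves to establish the Quillen equivalence. Our contribution is to prove it directly and to deduce the whole theorem from it. The idea of splitting off the complement of a monomorphism is taken from \cite[Lemma 5.1]{CH}, whose precursor is the key lemma of \cite[Section 4]{horel}. For simplicial presheaves it reflects the familiar fact that projective cell complexes are degreewise coproducts of representables (\emph{cf.} \cite[Section 9]{dugger}). Our use of the plus construction is the classical way of sheafifying presheaves of algebraic structures. Restricting a model structure to a subcategory closed under factorizations is folklore; other criteria for reflective subcategories appear in \cite[Section 5]{olschok} and \cite[Theorem 3.1]{gaucher}.

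No result of \cite{CH} or \cite{horel} is used in the proof. A reader who knows the definitions may start with Lemma \ref{lemm: sheafification} and Proposition \ref{prop: key}, which contain the substance of the argument.

\section{Two facts on model categories}

Model categories are complete and cocomplete, and full subcategories are closed under isomorphisms.

\begin{prop}\label{prop: restriction}
Let $\M$ be a model category and let $\A$ be a full reflective subcategory containing the initial object of $\M$. Assume that every cofibration with source in $\A$ has its target in $\A$.
\begin{enumerate}
\item The cofibrations, fibrations and weak equivalences of $\M$ between objects of $\A$ form a model structure on $\A$.
\item The inclusion $\A\to\M$ is a right Quillen equivalence.
\item If $\M$ is left (resp.\ right) proper, so is $\A$. If $\M$ is combinatorial and $\A$ is locally presentable, then $\A$ is combinatorial.
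\end{enumerate}
\end{prop}

\begin{proof}
Let $R\colon\M\to\A$ be the reflection and $\eta$ its unit.

(1) Being reflective, $\A$ is complete and cocomplete. The two-out-of-three, retract and lifting axioms hold because $\A$ is full. Each of the two factorizations in $\M$ of a map of $\A$ begins with a cofibration, so its middle object is in $\A$.

(2) The inclusion preserves fibrations and trivial fibrations. A cofibrant object $B$ of $\M$ lies in $\A$, since the initial object does. Hence $\eta_B$ is an isomorphism, and a map $f\colon RB\to X$ of $\A$ is a weak equivalence if and only if its adjoint $f\circ\eta_B$ is one.

(3) Pullbacks in $\A$ are computed in $\M$. So are pushouts along cofibrations: given maps $B\leftarrow A\to X$ of $\A$ with $A\to B$ a cofibration, the pushout in $\M$ receives a cofibration from $X$, and therefore lies in $\A$. Thus both kinds of properness are inherited. Finally, by adjunction, $R$ sends sets of generating cofibrations and generating trivial cofibrations of $\M$ to sets that detect the trivial fibrations and the fibrations of $\A$ by the right lifting property.
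\end{proof}

A left Bousfield localization of a model category has the same cofibrations and a larger class of weak equivalences. We use no other property of localizations. The next lemma is standard.

\begin{lemm}\label{lemm: proper}
A left Bousfield localization $\M'$ of a left proper model category $\M$ is left proper.
\end{lemm}

\begin{proof}
A weak equivalence of $\M'$ factors as a trivial cofibration $j$ of $\M'$ followed by a trivial fibration $p$. It suffices to treat pushouts of $j$ and of $p$ along cofibrations. A pushout of $j$ is a trivial cofibration of $\M'$. Since $\M$ and $\M'$ have the same trivial fibrations, $p$ is a weak equivalence of $\M$, and hence so is its pushout along a cofibration.
\end{proof}

\section{The setup}

We fix a pair $(\X,\Xi)$ satisfying Assumption \ref{assu: X} and a Grothendieck topos $\Sp$. As $\X$ is cocomplete, $N$ has a left adjoint $\tau$. A presheaf on $\Xi$ is called a \textbf{nerve} if it is in the essential image of $N$. We write $y$ for the Yoneda embedding of $\Xi$.

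\begin{lemm}\label{lemm: nerves}
The nerves contain the representables, and are closed in $\Set^{\Xi\op}$ under limits, retracts, filtered colimits and coproducts.
\end{lemm}

\begin{proof}
We have $y(\xi)=N\xi$ because $\Xi$ is full in $\X$. The nerves form a full reflective subcategory, so they are closed under limits and retracts. They are closed under filtered colimits and finite coproducts, including the empty one, by Assumption \ref{assu: X}. Any coproduct is a filtered colimit of finite coproducts.
\end{proof}

Choose a small site $C$ and identify $\Sp$ with the category of sheaves on $C$. Put
\[\Pre=\Fun(C\op,\Set^{\Xi\op}),\]
and write $F_c\in\Set^{\Xi\op}$ for the value of $F\in\Pre$ at $c\in C$. Then $\Sp^{\Xi\op}$ is the full subcategory of those $F$ for which $c\mapsto F_c(\xi)$ is a sheaf for every $\xi$. Sheafifying for each $\xi$ gives a left adjoint $a\colon\Pre\to\Sp^{\Xi\op}$ to the inclusion. A colimit in $\Sp^{\Xi\op}$ is obtained by applying $a$ to the colimit in $\Pre$.

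\begin{defi}
An object $F$ of $\Pre$ is \textbf{strict} if $F_c$ is a nerve for every $c\in C$. We denote by $\A$ the full subcategory of strict objects of $\Sp^{\Xi\op}$.
\end{defi}

\begin{lemm}\label{lemm: sheafification}
If $F\in\Pre$ is strict, then so is $aF$.
\end{lemm}

\begin{proof}
By \cite[Section III.5]{MM}, we have $aF=(F^+)^+$, where
\[(F^+)_c=\colim_{\mathfrak{s}}\ \lim_{(d\to c)\in\mathfrak{s}}F_d.\]
Here $\mathfrak{s}$ runs over the covering sieves of $c$, which form a directed set under reverse inclusion. The formula holds at each $\xi$, hence in $\Set^{\Xi\op}$. If $F$ is strict, it exhibits $(F^+)_c$ as a filtered colimit of limits of nerves, so $F^+$ is strict by Lemma \ref{lemm: nerves}. Apply this twice.
\end{proof}

It remains to match $\A$ with the category in the theorem. As in \cite{CH}, the tensor product $\Sp\otimes\X$ is the locally presentable category of limit preserving functors $\Sp\op\to\X$, and $\id\otimes N$ is postcomposition with $N$. Limit preserving functors $\Sp\op\to\Set$ are representable, so $\Sp^{\Xi\op}$ is identified with $\Sp\otimes\Set^{\Xi\op}$ by sending $F$ to the functor $U\mapsto\Sp(U,F(-))$.

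\begin{prop}\label{prop: reflective}
The functor $\id\otimes N$ is an equivalence from $\Sp\otimes\X$ onto $\A$. The subcategory $\A$ of $\Sp^{\Xi\op}$ is reflective and contains the initial object.
\end{prop}

\begin{proof}
The functor $N$ is fully faithful, and it preserves and reflects limits. Hence $\id\otimes N$ is fully faithful, and its essential image consists of those $F$ for which $\Sp(U,F(-))$ is a nerve for every $U\in\Sp$. When $U$ is the sheaf associated to the presheaf represented by $c$, we have $\Sp(U,F(-))\cong F_c$. Every $U$ is a colimit of such sheaves and nerves are closed under limits, so the essential image is $\A$.

For $F\in\Sp^{\Xi\op}$, the object $N\tau F\colon c\mapsto N\tau(F_c)$ of $\Pre$ is strict, so $a(N\tau F)$ is in $\A$ by Lemma \ref{lemm: sheafification}. Since $N\tau$ is the reflection onto the nerves, for $G\in\A$ we have natural bijections
\[\A(a(N\tau F),G)\cong\Pre(N\tau F,G)\cong\Pre(F,G).\]
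Thus $\A$ is reflective. The initial object of $\Pre$ is strict because the empty presheaf is a nerve, and its sheafification is the initial object of $\Sp^{\Xi\op}$.
\end{proof}

\section{Construction of the model structure}

From now on, $\Sp$ satisfies Assumption \ref{assu: S}. For $K\in\Sp$ and $\xi\in\Xi$, let $K\otimes y(\xi)$ be the diagram $\zeta\mapsto\coprod_{\Xi(\zeta,\xi)}K$. We recall two standard facts.
\begin{itemize}
\item The category $\Sp^{\Xi\op}$ has a projective model structure, with objectwise weak equivalences and fibrations. Its cofibrations are generated by the maps $i\otimes y(\xi)$, where $\xi\in\Xi$ and $i$ is a generating cofibration of $\Sp$ \cite[Theorem 11.6.1]{hirschhorn}. In particular, they are objectwise cofibrations.
\item If $X\to Y$ is a cofibration in a cofibrantly generated model category, then $Y$ is a retract under $X$ of an object $Z$ such that $X\to Z$ is a transfinite composite of pushouts of generating cofibrations \cite[Corollary 2.1.15]{hovey}.
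\end{itemize}

\begin{prop}\label{prop: key}
Let $X\to Y$ be a projective cofibration in $\Sp^{\Xi\op}$. If $X$ is strict, then $Y$ is strict.
\end{prop}

\begin{proof}
Suppose first that the map is a pushout
\[
\xymatrix{
K\otimes y(\xi)\ar[r]\ar[d]&X\ar[d]\\
L\otimes y(\xi)\ar[r]&Y
}
\]
with $K\to L$ a monomorphism of $\Sp$, so that each $K(c)\to L(c)$ is injective. The diagram $K\otimes y(\xi)$ is the sheafification of $c\mapsto K(c)\times y(\xi)$, and likewise for $L$. Since $a$ preserves pushouts, $Y\cong aQ$, where $Q\in\Pre$ is given by
\[
Q_c=X_c\sqcup_{K(c)\times y(\xi)}\bigl(L(c)\times y(\xi)\bigr)\ \cong\ X_c\ \sqcup\coprod_{L(c)\smallsetminus K(c)}y(\xi).
\]
The last isomorphism need not be natural in $c$, but strictness is tested one $c$ at a time. Each $Q_c$ is a coproduct of nerves, so $Q$ is strict by Lemma \ref{lemm: nerves}, and $Y$ is strict by Lemma \ref{lemm: sheafification}.

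In general, $Y$ is a retract of an object $Z$ obtained from $X$ by a transfinite composite of such pushouts, because the cofibrations of $\Sp$ are monomorphisms. Every stage of this composite is strict, by induction. We have just treated successor stages. A limit stage is the sheafification of a filtered colimit in $\Pre$ of strict objects, so it is strict by the same two lemmas. Thus $Z$ is strict, and each $Y_c$ is a nerve, being a retract of $Z_c$.
\end{proof}

The theorem now follows by restriction.

\begin{theo}\label{theo: main}
Let $(\X,\Xi)$ and $\Sp$ satisfy Assumptions \ref{assu: X} and \ref{assu: S}. Let $\M$ be a model structure on $\Sp^{\Xi\op}$ in which every cofibration is a projective cofibration, for instance the projective model structure or any left Bousfield localization of it.
\begin{enumerate}
\item The maps of $\Sp\otimes\X$ that $\id\otimes N$ sends to cofibrations, fibrations and weak equivalences of $\M$ are the cofibrations, fibrations and weak equivalences of a model structure.
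\item The functor $\id\otimes N\colon\Sp\otimes\X\to\M$ is a right Quillen equivalence.
\item If $\M$ is left proper, right proper or combinatorial, then $\Sp\otimes\X$ has the same property.
\item If $\Sp$ is left proper and $\M$ is the projective model structure or a left Bousfield localization of it, then $\Sp\otimes\X$ is left proper.
\end{enumerate}
\end{theo}

\begin{proof}
By Propositions \ref{prop: reflective} and \ref{prop: key}, the functor $\id\otimes N$ identifies $\Sp\otimes\X$ with a subcategory $\A$ of $\M$ satisfying the hypotheses of Proposition \ref{prop: restriction}. This gives (1), (2) and (3).

If $\Sp$ is left proper, so is the projective model structure, since its cofibrations are objectwise cofibrations and its pushouts and weak equivalences are objectwise. By Lemma \ref{lemm: proper}, $\M$ is left proper, and (4) follows from (3).
\end{proof}

\section{Applications}

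The proof shows that rigidifying a diagram requires no construction beyond cofibrant replacement (compare \cite[Corollary 5.6]{CH}).

\begin{coro}\label{coro: replacement}
Let $F\in\Sp^{\Xi\op}$ and let $F'\to F$ be a projective trivial fibration with projectively cofibrant source. Then $F'$ is the nerve of an object of $\Sp\otimes\X$, and it is objectwise equivalent to $F$. If $F$ is fibrant in a left Bousfield localization of the projective model structure, so is $F'$.
\end{coro}

\begin{proof}
The first claim follows from Propositions \ref{prop: reflective} and \ref{prop: key}, applied to $\varnothing\to F'$. The last holds because a localization does not change the trivial fibrations.
\end{proof}

\begin{example}
Assumption \ref{assu: X} holds for colored operads with the category of trees $\Omega$, for strict $n$-categories with Joyal's category $\Theta_n$, and for $n$-fold categories with $\Delta^n$; see \cite[Section 7]{CH}. Applied to the Segal localizations, Theorem \ref{theo: main} gives the model categories of internal operads, internal $n$-categories and internal $n$-fold categories constructed there. When $\Sp$ is the category of simplicial sets, Corollary \ref{coro: replacement} says in particular that any projective cofibrant replacement of a $\Theta_n$-space in the sense of \cite{rezk} is the nerve of a strict $n$-category internal to simplicial sets. In this case one can take $C=\Delta$ with the trivial topology, and Lemma \ref{lemm: sheafification} is not needed.
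\end{example}

\end{document}
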